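# Compact closed envelopes of quantum theory: partial traces and channels in infinite dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

Finite-dimensional quantum channels form a monoidal subcategory of a compact closed category, and much of higher-order quantum theory is built on this fact. We determine exactly how far it extends to infinite systems.

The first result is negative. Channels on separable Hilbert spaces cannot be embedded in any compact closed category, nor in any traced category. Indeed, every strong symmetric monoidal functor into a traced category identifies all parallel channels. The obstruction is an explicit isometry with two feedback loops. The loops can be closed one after the other, in either order, without violating causality at any step, but the two orders give different states.

The second result is a classification. The channels on a family of von Neumann algebras, closed under tensor products, embed in a compact closed category if and only if every algebra in the family is a product of matrix algebras. Our method is that of Malherbe's thesis: we replace the search for an ambient category by the search for a partial trace.

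# 1 Introduction

A maximally entangled pair allows an input of a finite-dimensional quantum process to be treated as an output. Following Abramsky and Coecke [AC] and Selinger [Sel], one expresses this by saying that channels lie inside the compact closed category of completely positive maps. The ambient category supplies the Choi isomorphism and a calculus of feedback loops. It is also the starting point of the theories of higher-order processes of Kissinger and Uijlen [KU], and of channel-state duality for generalised theories [WHH].

An infinite-dimensional Hilbert space carries no maximally entangled state. This does not rule out a larger category in which such states exist as ideal elements. For example, stochastic matrices on countable sets embed in the compact closed category of matrices over $[0,\infty]$. One is therefore led to the following question.

> Can the channels on separable Hilbert spaces be embedded, with their sequential and parallel composition, in some compact closed category?

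Wilson and Chiribella [WC] name the need for such a "raw-material" category as an obstacle to defining supermaps beyond finite dimensions. Gogioso and Genovese [GG] use non-standard analysis to build a compact closed category for infinite-dimensional systems. There an operator is replaced by a truncation, and truncation does not exactly respect composition. Other approaches give up compactness [CH, CCS].

The closest negative result is due to Stein and Széles [SS]. They show that Markov kernels on standard Borel spaces embed in no traced category, because a *contraction identity* fails: closing a causal loop gives a result that depends on the circuit chosen to present the kernel. Channels on Hilbert spaces satisfy all contraction identities (Proposition 3.6), so this argument does not apply to them. To our knowledge the question has remained open.

Our first objective is to answer it, in the negative. No linearity, continuity or dagger structure is assumed of the ambient category or of the embedding. The main idea comes from Malherbe's thesis [M] and the article of Malherbe, Scott and Selinger [MSS]. They prove that a symmetric monoidal category embeds in a compact closed category precisely when it has a *partial* trace. This turns a question about all possible extensions into a consistency question about channels alone. The axioms of a partial trace prescribe its value on every causal loop, and they require iterated loops to be independent of the order of evaluation. We construct channels for which these requirements conflict.

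Our second objective is to find the exact boundary among von Neumann algebras. A second example, of a different kind, treats classical continuous variables. Together the two examples exclude every algebra that is not a product of matrix algebras. For the remaining algebras we construct a partial trace, and the theorem of [M, MSS] supplies the embedding. The complete statement is Theorem 5.5.

# 2 Background on traces and channels

This chapter fixes notation and states the results that we take from the literature. We write monoidal categories as if they were strict. By an *embedding* we mean a faithful strong symmetric monoidal functor.

## 2.1 Partially traced categories

For partially defined expressions, $x\simeq y$ means that both are undefined, or both are defined and equal. We write $x\lesssim y$ to mean that if $x$ is defined, then so is $y$, and they are equal.

**Definition 2.1** (Haghverdi and Scott [HS]). A *partial trace* on a symmetric monoidal category $\mathcal C$ is a family of partial functions
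$$\mathrm{Tr}^U:\mathcal C(A\otimes U,B\otimes U)\rightharpoonup\mathcal C(A,B)$$
satisfying the following axioms.

- **Naturality:** $h\,\mathrm{Tr}^U(f)\,g\lesssim \mathrm{Tr}^U((h\otimes1)f(g\otimes1))$.
- **Dinaturality:** $\mathrm{Tr}^U((1\otimes g)f)\simeq\mathrm{Tr}^{U'}(f(1\otimes g))$, for $f:A\otimes U\to B\otimes U'$ and $g:U'\to U$.
- **Strength:** $g\otimes\mathrm{Tr}^U(f)\lesssim\mathrm{Tr}^U(g\otimes f)$.
- **Vanishing I:** $\mathrm{Tr}^I(f)\simeq f$.
- **Vanishing II:** if $\mathrm{Tr}^V(f)$ is defined, then $\mathrm{Tr}^{U\otimes V}(f)\simeq\mathrm{Tr}^U(\mathrm{Tr}^V(f))$.
- **Yanking:** $\mathrm{Tr}^U(\sigma_{U,U})\simeq1_U$.

The category is *traced* if these functions are total.

Every compact closed category is traced. Every traced category $\mathcal D$ embeds in a compact closed category $\mathrm{Int}(\mathcal D)$ [JSV].

**Theorem 2.2** ([M, Section 4.3 and Chapter 5]; [MSS, Proposition 3.20 and Theorem 6.1]). *For a small symmetric monoidal category, the following are equivalent: it has a partial trace; it embeds in a traced category; it embeds in a compact closed category.*

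## 2.2 Categories of channels

All Hilbert spaces and von Neumann algebras are nonzero. A *channel* $A\to B$ between von Neumann algebras is a normal unital completely positive map from $B$ to $A$. Thus our arrows point in the direction in which states evolve.

**Definition 2.3.** A *system of algebras* is a set $\mathcal A$ of von Neumann algebras that contains $\mathbb C$ and is closed under the spatial tensor product. We write $\mathbf{Chan}(\mathcal A)$ for the symmetric monoidal category of these algebras and all channels between them.

We write $\mathbf{Chan}$ when the algebras are the $B(H)$ with $H$ separable, and $\mathbf{Isom}$ for the category of separable Hilbert spaces and isometries, with the tensor product. Conjugation is a strong symmetric monoidal functor $\mathrm{Ad}:\mathbf{Isom}\to\mathbf{Chan}$.

The classical bit is the algebra $\mathbf 2=\mathbb C^2$. Its state with probability $t$ of the value $1$ is written $[t]$.

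An algebra $X$ is a *retract* of $A$ if there are channels $X\to A\to X$ whose composite is the identity. A tensor product of retracts is a retract of the tensor product.

**Lemma 2.4.** *Let $\mathcal A\subseteq\mathcal A'$ be systems such that each member of $\mathcal A'$ is a retract of a member of $\mathcal A$. Let $F$ be a strong symmetric monoidal functor from $\mathbf{Chan}(\mathcal A)$ to a traced category. Then there is such a functor $F'$ on $\mathbf{Chan}(\mathcal A')$ which identifies the same pairs of parallel arrows of $\mathbf{Chan}(\mathcal A)$ as $F$.*

*Proof.* Let $\mathcal D$ be the target of $F$, and let $\mathcal D'$ be the idempotent completion of $\mathrm{Int}(\mathcal D)$. Then $\mathcal D$ embeds in $\mathcal D'$. The category $\mathcal D'$ is compact closed, since a retract of a dualizable object is dualizable when idempotents split.

The composite $\mathbf{Chan}(\mathcal A)\to\mathcal D'$ extends to the idempotent completion of $\mathbf{Chan}(\mathcal A)$. Up to symmetric monoidal equivalence, this completion contains $\mathbf{Chan}(\mathcal A')$ as a full subcategory. ∎

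# 3 Causal loops

We now identify some values that every partial trace must take. They lead to a finite test which every embeddable category has to pass.

## 3.1 Closures and anomalies

**Definition 3.1.** Let $f:A\otimes V\to B\otimes V$ be an arrow in a symmetric monoidal category. A *causal factorization* of $f$ along $V$ consists of arrows $\alpha:A\to M\otimes V$ and $\beta:M\otimes V\to B$ such that
$$f=(\beta\otimes1_V)(1_M\otimes\sigma_{V,V})(\alpha\otimes1_V).$$
The composite $\beta\alpha:A\to B$ is called a *closure* of $f$ along $V$.

In such a factorization the output $V$ is produced before the input $V$ is read. Joining the two is then an ordinary composition.

**Lemma 3.2.** *In a partially traced category, if $g$ is a closure of $f$ along $V$, then $\mathrm{Tr}^V(f)$ is defined and equals $g$.*

*Proof.* Yanking and strength give $\mathrm{Tr}^V(1_M\otimes\sigma_{V,V})=1_{M\otimes V}$. Naturality then gives $\mathrm{Tr}^V(f)=\beta\alpha$. ∎

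For $f:U\otimes V\to B\otimes U\otimes V$, put
$$f^\sigma=(1_B\otimes\sigma_{U,V})\,f\,\sigma_{V,U}:V\otimes U\to B\otimes V\otimes U.$$

**Definition 3.3.** A pair of states $p,p':I\to B$ is a *two-loop pair* if there is an arrow $f:U\otimes V\to B\otimes U\otimes V$ such that:

- $p$ is a closure along $U$ of a closure of $f$ along $V$;
- $p'$ is a closure along $V$ of a closure of $f^\sigma$ along $U$.

A two-loop pair with $p\neq p'$ is an *anomaly*.

**Proposition 3.4.** *Every strong symmetric monoidal functor into a partially traced category identifies the two members of every two-loop pair.*

*Proof.* Such a functor preserves causal factorizations, so we may work in the target. Lemma 3.2, applied twice, and Vanishing II give
$$\mathrm{Tr}^{U\otimes V}(f)=p,\qquad \mathrm{Tr}^{V\otimes U}(f^\sigma)=p'.$$
Dinaturality with respect to $\sigma_{U,V}$ shows that the left-hand sides are equal. ∎

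Two orders of evaluation are also compared in [MSS], to show that two particular feedback operations on $(\mathbf{Vect},\oplus)$ have no common extension. Here all the values involved are forced by the axioms, so an anomaly excludes every partial trace.

## 3.2 Closures of isometries and channels

The next lemma is the isometric form of the theorem that semicausal operations are semilocalizable [ESW]. We include a proof because we need infinite dimensions and a formula for the closure.

**Lemma 3.5.** *Let $W:A\otimes V\to B\otimes V$ be an arrow of $\mathbf{Isom}$. Fix an orthonormal basis $(|v\rangle)$ of $V$ with a distinguished member $|0\rangle$, and put $W_{v'v}=(1\otimes\langle v'|)W(1\otimes|v\rangle)$. Suppose that*
$$W_{v_1'v_1}^*W_{v_2'v_2}=\delta_{v_1v_2}\,W_{v_1'0}^*W_{v_2'0}\tag{1}$$
*for all indices. Then $W$ has a causal factorization along $V$, with closure $a\mapsto\sum_vW_{vv}a$.*

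*Proof.* Let $M\subseteq B$ be the closed span of the ranges of the operators $W_{v'0}$. Define
$$\alpha(a)=\sum_{v'}W_{v'0}a\otimes|v'\rangle,\qquad \beta(W_{v'0}a\otimes|v\rangle)=W_{v'v}a.$$
The map $\alpha:A\to M\otimes V$ is an isometry, since $\alpha(a)=W(a\otimes|0\rangle)$. By (1), the formula for $\beta$ preserves inner products on a set whose span is dense in $M\otimes V$. It therefore defines an isometry $M\otimes V\to B$.

We have
$$(\beta\otimes1)(1\otimes\sigma)(\alpha(a)\otimes|v\rangle)=\sum_{v'}W_{v'v}a\otimes|v'\rangle=W(a\otimes|v\rangle).$$
Applying $\beta$ to the norm-convergent series for $\alpha(a)$ gives $\beta\alpha(a)=\sum_vW_{vv}a$. ∎

Before constructing an anomaly, we check that the obstruction of [SS] is absent from $\mathbf{Chan}$. Compare Houghton-Larsen's results on contraction in theories with universal dilations [HL].

**Proposition 3.6.** *Let an acyclic circuit in $\mathbf{Chan}$ denote $f:A\otimes U\to B\otimes U$, where $U=U_1\otimes\cdots\otimes U_k$. Suppose that joining each output $U_i$ to the input $U_i$ yields an acyclic circuit. Then the channel denoted by the new circuit depends only on $f$.*

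*Proof.* Choose finite-rank projections $P_{i,n}$ on $U_i$ that converge strongly to the identity. Compress each input and output $U_i$ of $f$ to the range of $P_{i,n}$.

Finite-dimensional spaces have duals in the category of normal completely positive maps. We may therefore trace out the compressed wires, obtaining a map $g_n$ that depends only on $f$ and the projections. By the snake equations, $g_n$ is the new circuit with $\mathrm{Ad}(P_{i,n})$ inserted on each joined wire.

These insertions, tensored with identities, are contractions that converge pointwise to the identity on trace-class operators. Hence $g_n$ converges pointwise to the channel denoted by the new circuit. ∎

An anomaly is compatible with this proposition. Its second loop becomes causal only after the first has been closed and the resulting channel has been factored anew.

# 4 An anomaly on Hilbert spaces

In this chapter we construct an anomaly in $\mathbf{Isom}$ with $U=V=\ell^2(\mathbb Z)$.

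Closing a loop sums diagonal matrix entries. We arrange for some of these entries to form Grandi's series $1-1+1-\cdots$, bracketed differently by the two orders of closure. The main work is to place these entries inside an isometry for which all four closures are causal.

## 4.1 Two alternating paths

Let
$$\Gamma=\{(u,v)\in\mathbb Z^2: v=u\text{ or }v=u+1\}\setminus\{(0,0)\}.$$
Give a point of $\Gamma$ the sign $s(u,v)=+1$ if $v=u+1$, and $s(u,v)=-1$ if $v=u$. Split $\Gamma$ into the half $\Gamma_+$ where $u\ge0$ and the half $\Gamma_-$ where $u<0$. With signs as superscripts, these are
$$\begin{aligned}
\Gamma_+&:\quad(0,1)^+,\ (1,1)^-,\ (1,2)^+,\ (2,2)^-,\ \dots\\
\Gamma_-&:\quad(-1,0)^+,\ (-1,-1)^-,\ (-2,-1)^+,\ (-2,-2)^-,\ \dots
\end{aligned}$$
We shall use two properties.

**(R)** Each row $u\ne0$ contains two points of $\Gamma$. They lie in the same half and have opposite signs. Row $0$ contains only $(0,1)\in\Gamma_+$.

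**(C)** Each column $v\ne0$ contains two points of $\Gamma$. They lie in the same half and have opposite signs. Column $0$ contains only $(-1,0)\in\Gamma_-$.

The reflection $(u,v)\mapsto(-v,-u)$ preserves $\Gamma$ and the signs. It exchanges rows with columns, and $\Gamma_+$ with $\Gamma_-$.

## 4.2 Balancing the marginals

For each input $(u,v)$ we shall distribute a total weight of $5$ among the outputs $(u',v')$. The weight of $v'$ must depend only on $u$, and the weight of $u'$ only on $v$.

We first prescribe these marginals. For $v'\neq0$, put
$$\tau(v'|u)=\begin{cases}2&\text{if }(u,v')\in\Gamma\text{ and }u\ne0,\\ 1&\text{if }(u,v')=(0,1),\\ 0&\text{otherwise.}\end{cases}$$
Define $\tau(0|u)$ so that $\sum_{v'}\tau(v'|u)=5$. The weight of $\tau(\cdot|u)$ away from $0$ is $1$ for $u=0$, is $2$ for $u=-1$, and is $4$ otherwise. The other marginal is the reflection
$$\rho(u'|v)=\tau(-u'|-v).$$

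Next we assign part of the weight. If $(u,v)\notin\Gamma$, let $d(\cdot,\cdot|u,v)=0$. If $(u,v)\in\Gamma$, let $d(\cdot,\cdot|u,v)$ give weight $1$ to each of the following distinct outputs:
$$(u,v);\qquad (0,v),\ \text{provided }u\ne0;\qquad (u,0),\ \text{provided }v\neq0.$$

**Lemma 4.1.** *For each $(u,v)$ there is a finitely supported function $\kappa(\cdot,\cdot|u,v)\ge0$ on $\mathbb Z^2$ such that:*

1. *$\sum_{u'}(d+\kappa)(u',v'|u,v)=\tau(v'|u)$ and $\sum_{v'}(d+\kappa)(u',v'|u,v)=\rho(u'|v)$;*
2. *$\kappa(u',v|u,v)=0$ unless $u'=v=0$;*
3. *$\kappa(u,v'|u,v)=0$ unless $v'=u=0$.*

*Proof.* Fix $(u,v)$, and consider the residual marginals
$$\bar\tau(v')=\tau(v'|u)-\sum_{u'}d(u',v'|u,v),\qquad \bar\rho(u')=\rho(u'|v)-\sum_{v'}d(u',v'|u,v).$$

If $v'\notin\{0,v\}$, then $\bar\tau(v')=\tau(v'|u)$. If $v\ne0$, the definitions give $\bar\tau(v)=0$.

At $v'=0$ the subtracted weight is at most $1$, except for the input $(-1,0)$, where it is $2$. Since $\tau(0|u)\ge1$ for all $u$, and $\tau(0|-1)=3$, we have $\bar\tau\ge0$.

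By reflection, $\bar\rho\ge0$, and $\bar\rho(u)=0$ if $u\neq0$. The two residual marginals have the same total weight $m$.

Partition the interval $[0,m]$ into consecutive intervals of lengths $\bar\tau(v')$, placing $v'=0$ last. Do the same for $\bar\rho$, placing $u'=0$ last. Let $\kappa(u',v'|u,v)$ be the length of the intersection of the intervals belonging to $u'$ and $v'$. This gives (1).

If $v\ne0$, then (2) follows from $\bar\tau(v)=0$. Suppose that $v=0$. Then $\bar\rho$ has weight at most $1$ away from $0$. On the other hand, $\bar\tau$ agrees with $\tau(\cdot|u)$ away from $0$, so it has weight at least $1$ there. Thus the intervals with $u'\ne0$ are covered by those with $v'\ne0$. This proves (2). The reflected argument proves (3). ∎

## 4.3 The isometry

Let $E$ be a Hilbert space with an orthonormal basis consisting of the *labels*
$$e_+,\quad e_-,\quad r_u\ (u\ne0),\quad c_v\ (v\ne0),\quad n_{u'v'uv}\ (u',v',u,v\in\mathbb Z).$$

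**Definition 4.2.** For $(u,v)\in\Gamma_\pm$, put
$$D_{uv}=s(u,v)\,e_\pm\otimes|u,v\rangle+r_u\otimes|0,v\rangle+c_v\otimes|u,0\rangle.$$
The second term is omitted when $u=0$, and the third when $v=0$. For $(u,v)\notin\Gamma$, put $D_{uv}=0$. Define
$$W|u,v\rangle=\frac1{\sqrt5}\Big(D_{uv}+\sum_{u',v'}\sqrt{\kappa(u',v'|u,v)}\;n_{u'v'uv}\otimes|u',v'\rangle\Big).$$

The terms labelled $e_\pm$ carry the alternating series. On their own they would allow signalling. The terms labelled $r_u$ and $c_v$ cancel this signalling in the off-diagonal entries, and the remaining terms cancel it in the probabilities.

**Lemma 4.3.** *The map $W$ extends to an isometry $U\otimes V\to E\otimes U\otimes V$. Condition (1) of Lemma 3.5 holds for $W$ along $V$, and for $W^\sigma$ along $U$.*

*Proof.* Let $w(v'|u,v)\in E\otimes U$ be the coefficient of $|v'\rangle$ in $W|u,v\rangle$. We claim that
$$\big\langle w(v_1'|u_1,v_1),\,w(v_2'|u_2,v_2)\big\rangle=\tfrac15\,\delta_{u_1u_2}\,\delta_{v_1v_2}\,\delta_{v_1'v_2'}\;\tau(v_1'|u_1).\tag{2}$$
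Two terms contribute to this inner product only if they have the same label and the same output $u'$.

Suppose first that the two inputs are equal. Each label occurs in at most one term of $W|u,v\rangle$, so the inner product vanishes unless $v_1'=v_2'$. In that case it equals $\frac15\sum_{u'}(d+\kappa)(u',v_1'|u,v)$. Lemma 4.1(1) gives (2).

Now suppose that the inputs are distinct. We examine the labels in turn.

- A label $n_{u'v'uv}$ determines the input, so it contributes nothing.
- A label $c_v$ determines $v$, and its term has $u'=u$. So the label and $u'$ determine the input, and again there is no contribution.
- A label $e_\pm$ or $r_u$ can contribute only when the inputs are the two points of $\Gamma$ in one row $u\ne0$, and $v_i'=v_i$ for $i=1,2$.

In the last case, (R) shows that the label $e_\pm$ contributes $-\frac15$. The label $r_u$ contributes $+\frac15$. The sum is zero, which proves (2).

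Summing (2) over $v_1'=v_2'$ shows that $W$ preserves inner products. Equation (2) also gives condition (1) along $V$. The statement for $W^\sigma$ follows by the same argument, with (C), $\rho$ and $c_v$ in place of (R), $\tau$ and $r_u$. ∎

**Theorem 4.4.** *The unit vectors*
$$p=\frac{e_++2\,n_{0000}}{\sqrt5},\qquad p'=\frac{e_-+2\,n_{0000}}{\sqrt5}$$
*form an anomaly in $\mathbf{Isom}$. The states $\mathrm{Ad}(p)$ and $\mathrm{Ad}(p')$ form an anomaly in $\mathbf{Chan}$.*

*Proof.* By Lemmas 3.5 and 4.3, $W$ has the closure $X:U\to E\otimes U$ along $V$, where
$$X|u\rangle=\sum_v w(v|u,v).$$
We collect the terms with $v'=v$.

- By (R), the terms labelled $e_\pm$ cancel if $u\ne0$. For $u=0$ they give $e_+\otimes|0\rangle/\sqrt5$.
- The terms labelled $r_u$ occur only for $u\ne0$, and have $u'=0$.
- No term labelled $c_v$ occurs, since such a term has $v'=0\ne v$.
- By Lemma 4.1(2), the terms labelled $n$ have $u'=v=0$.

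Every surviving term has $u'=0$. Hence $X|u\rangle=\xi|u\rangle\otimes|0\rangle$ for an isometry $\xi:U\to E$. This is a causal factorization of $X$ along $U$, with $M=\mathbb C$, $\alpha=|0\rangle$ and $\beta=\xi$. Its closure is $\xi|0\rangle$.

Since $(0,0)\notin\Gamma$, parts (1) and (2) of Lemma 4.1 give $\kappa(0,0|0,0)=\tau(0|0)=4$. Therefore $\xi|0\rangle=p$.

For the other order, close $W^\sigma$ along $U$ and collect the terms with $u'=u$. By (C), the terms labelled $e_\pm$ cancel except in column $0$, where they give $e_-\otimes|0\rangle/\sqrt5$. The terms labelled $c_v$ have $v'=0$, and no term labelled $r_u$ occurs. By Lemma 4.1(3), the terms labelled $n$ have $v'=u=0$. The resulting isometry again has constant output $|0\rangle$ on the remaining loop, and its closure is $p'$.

Finally, $\mathrm{Ad}$ preserves two-loop pairs. The measurement of the projection onto $e_+$ sends $\mathrm{Ad}(p)$ to $[1/5]$ and $\mathrm{Ad}(p')$ to $[0]$, so these states are distinct. ∎

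**Corollary 4.5.** *None of the following categories, over separable Hilbert spaces and with the tensor product, has a partial trace or embeds in a traced category: isometries; bounded linear maps; channels; trace non-increasing completely positive maps; normal completely positive maps.*

*Proof.* Each contains $\mathbf{Isom}$ or $\mathbf{Chan}$ as a symmetric monoidal subcategory. Apply Theorem 4.4 and Proposition 3.4. ∎

**Remark 4.6.** The paths must be infinite. A finite path would end in an uncancelled row or column, and one of the second loops would no longer be causal. The same alternating pattern underlies the Eilenberg swindle.

# 5 A representation theorem for categories of channels

We now pass to arbitrary von Neumann algebras. We give a second anomaly, show that one of the two occurs as soon as an algebra is not a product of matrix algebras, and construct a partial trace in the remaining case.

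## 5.1 An anomaly for continuous classical variables

Let $C=\{0,1\}^{\{1,2,\dots\}}$, with the fair coin-tossing measure $\mu$. Let $S$ be the set of finite binary words, with counting measure.

A Markov kernel between such measure spaces is *nonsingular* if it sends absolutely continuous probability measures to absolutely continuous ones. A nonsingular kernel defines a channel between the corresponding algebras $L^\infty$. This assignment respects composition and tensor products.

The example of [SS] copies a continuous variable, which is not a nonsingular operation. The following one retains only finitely many digits of the variable being fed back.

**Proposition 5.1.** *The states $[1]$ and $[0]$ form an anomaly in any category $\mathbf{Chan}(\mathcal A)$ containing $\mathbf 2$, $L^\infty(C)$ and $L^\infty(C\times S)$.*

*Proof.* For distinct $x,y\in C$, let $\ell(x,y)$ be the first position at which they differ. Take $U=V=L^\infty(C)$ and define $f:U\otimes V\to\mathbf 2\otimes U\otimes V$ as follows. On input $(u,v)$, draw $u'$ and $v'$ independently from $\mu$, and output $(b,u',v')$, where
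$$b=1\quad\Longleftrightarrow\quad\ell(u,u')<\ell(v,v').$$
We ignore the null events $u'=u$ and $v'=v$. The kernel $f$ has a density, so it is nonsingular.

**Closing $V$ first.** Let $M=L^\infty(C\times S)$. On input $u$, the kernel $\alpha$ draws $u'$ and $v'$. It stores $(u',w)$ in $M$, where $w$ consists of the first $\ell(u,u')$ digits of $v'$, and it outputs $v'$. This kernel has a density, because $w$ ranges over a countable set.

On input $(u',w,v)$, the map $\beta$ outputs $(b,u')$, with $b=1$ exactly when $w$ is a prefix of $v$. This map is nonsingular. The prefix condition is equivalent to $\ell(u,u')<\ell(v,v')$, so $(\alpha,\beta)$ is a causal factorization of $f$ along $V$.

In the composite $\beta\alpha$ we have $v=v'$, and therefore $b=1$. Thus $\beta\alpha$ discards its input and prepares $[1]\otimes\mu$. It has a causal factorization along $U$ that first prepares $\mu$, and then discards $U$ and prepares $[1]$. Its closure is $[1]$.

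**Closing $U$ first.** On input $v$, draw $u'$ and $v'$, and output $u'$. Store $v'$ and the word $w$ consisting of the first $\ell(v,v')-1$ digits of $u'$. On receiving $u$, output $(b,v')$, with $b=0$ exactly when $w$ is a prefix of $u$.

This prefix condition is equivalent to $\ell(u,u')\ge\ell(v,v')$. We have therefore obtained a causal factorization of $f^\sigma$ along $U$. Its closure discards its input and prepares $[0]\otimes\mu$. Closing the remaining loop gives $[0]$. ∎

## 5.2 Retracts and collapse

Following Kornell [K], a von Neumann algebra is *hereditarily atomic* if it is a product, possibly infinite, of finite-dimensional matrix algebras. The next proof uses only the standard type decomposition and the existence of trace-preserving conditional expectations; see [T, Chapter V].

**Lemma 5.2.** *If $A$ is not hereditarily atomic, then $B(\ell^2)$ or $L^\infty(C)$ is a retract of $A$.*

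*Proof.* For a nonzero central projection $z$, the algebra $Az$ is a retract of $A$. The required maps of algebras are $x\mapsto xz$ and $y\mapsto y+\omega(y)(1-z)$, where $\omega$ is a normal state of $Az$. We may therefore pass to central summands.

If $A$ is not finite, it has a properly infinite summand. This summand has the form $N\mathbin{\bar\otimes}B(\ell^2)$. The inclusion $y\mapsto1\otimes y$ and the slice map of a normal state of $N$ exhibit $B(\ell^2)$ as a retract.

Suppose that $A$ is finite. It cannot be atomic, since a finite atomic algebra is a product of matrix algebras. Hence it has a summand without minimal projections. After passing to the support of a normal tracial state, we may assume that this summand has a faithful normal tracial state.

Every projection now splits into two projections of equal trace. Repeated splitting gives a trace-preserving normal embedding of $L^\infty(C)$. The trace-preserving conditional expectation onto its image is a normal left inverse. ∎

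**Lemma 5.3.** *Suppose that $\mathbf 2\in\mathcal A$, and that a strong symmetric monoidal functor $F$ on $\mathbf{Chan}(\mathcal A)$ identifies $[0]$ with $[t]$ for some $t>0$. Then $F$ identifies all parallel channels.*

*Proof.* Write $f\sim g$ when $Ff=Fg$. This relation is preserved by composition and tensor products.

Taking the disjunction of $n$ independent bits gives $[0]\sim[t_n]$, where $t_n=1-(1-t)^n$. Choose $n$ with $t_n\ge\frac12$. Apply the channel that fixes $0$ and retains a $1$ with probability $1/(2t_n)$. This gives $[0]\sim[\frac12]$. Negating the bit gives $[1]\sim[\frac12]$, so $[0]\sim[1]$.

For channels $f,g:A\to B$, let $h:A\otimes\mathbf 2\to B$ apply $f$ when the bit is $0$ and $g$ when it is $1$. Then
$$f=h(1\otimes[0])\sim h(1\otimes[1])=g.\qquad∎$$

## 5.3 A partial trace on hereditarily atomic algebras

Write a hereditarily atomic algebra as $A=\prod_aB(H_a)$, with each $H_a$ finite-dimensional. A channel $f:A\to B$ is a matrix of completely positive maps $f_{ba}:B(H_a)\to B(H_b)$ such that
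$$\sum_b\operatorname{tr}f_{ba}(x)=\operatorname{tr}x$$
for all $a$ and all positive $x$. Composition is matrix multiplication, and tensor products are taken entry by entry.

Completely positive maps between matrix algebras form a compact closed category [Sel]. We denote its categorical trace over $H$ by $\mathrm T^H$.

A family of completely positive maps between two fixed matrix algebras is summable exactly when the traces of its Choi matrices have a finite sum. Tonelli's theorem for series therefore gives the following rule.

**(S)** Partition such a family into blocks. The family is summable if and only if each block is summable and the block sums are summable. In that case the totals agree.

Composition, tensor products and $\mathrm T^H$ commute with convergent sums, being linear in each argument on finite-dimensional spaces.

For $f:A\otimes U\to B\otimes U$, consider
$$g_{ba}=\sum_u\mathrm T^{H_u}\big(f_{(b,u),(a,u)}\big).\tag{3}$$
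We define $\mathrm{Tr}^U(f)=g$ when all these sums converge and $g$ is a channel. Otherwise $\mathrm{Tr}^U(f)$ is undefined.

**Proposition 5.4.** *If all members of $\mathcal A$ are hereditarily atomic, then (3) defines a partial trace on $\mathbf{Chan}(\mathcal A)$.*

*Proof.* We verify the axioms of Definition 2.1.

**Naturality.** Suppose that $\mathrm{Tr}^U(f)$ is defined. By naturality of $\mathrm T$, the $(b',a')$ entry of (3) for $(h\otimes1)f(g\otimes1)$ is
$$\sum_u\sum_{a,b}h_{b'b}\,\mathrm T^{H_u}\big(f_{(b,u),(a,u)}\big)\,g_{aa'}.$$
Summing over $u$ first gives the corresponding entry of the channel $h\,\mathrm{Tr}^U(f)\,g$. Rule (S) justifies the change of order.

**Dinaturality.** Let $f:A\otimes U\to B\otimes U'$ and $g:U'\to U$. Dinaturality of $\mathrm T$ gives
$$\mathrm T^{H_u}\big((1\otimes g_{uu'})f_{(b,u'),(a,u)}\big)=\mathrm T^{H_{u'}}\big(f_{(b,u'),(a,u)}(1\otimes g_{uu'})\big).$$
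The $(b,a)$ entries of the two traces are the two iterated sums of this family over $u$ and $u'$. The inner sums converge, because they come from composites of channels. By (S), one outer sum converges exactly when the other does, and their values agree. Hence one matrix is a channel exactly when the other is.

**Strength.** Each entry of (3) for $g\otimes f$ is the tensor product of an entry of $g$ with an entry of (3) for $f$. If the latter matrix is a channel, so is the former.

**Vanishing I.** The sum (3) has one term, namely $f_{ba}$.

**Vanishing II.** Suppose that $\mathrm{Tr}^V(f)$ is defined. The entries for $\mathrm{Tr}^{U\otimes V}(f)$ and $\mathrm{Tr}^U(\mathrm{Tr}^V(f))$ are, respectively, the double sum and the iterated sum of the family
$$\mathrm T^{H_u\otimes H_v}\big(f_{(b,u,v),(a,u,v)}\big).$$
The inner sums converge by hypothesis. Rule (S) gives the required equivalence and equality.

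**Yanking.** For $f=\sigma_{U,U}$, a term of (3) vanishes unless $a=u=b$. The remaining term is the identity, by yanking for $\mathrm T$. ∎

This positive half is close to the compact closed models of Pagani, Selinger and Valiron [PSV], who adjoin infinite sums to completely positive maps. With Theorem 2.2 available, the divergent sums can simply be left undefined.

## 5.4 The classification

**Theorem 5.5.** *For a system $\mathcal A$ of von Neumann algebras, the following are equivalent.*

- (a) *$\mathbf{Chan}(\mathcal A)$ embeds in a compact closed category.*
- (b) *$\mathbf{Chan}(\mathcal A)$ embeds in a traced category.*
- (c) *$\mathbf{Chan}(\mathcal A)$ has a partial trace.*
- (d) *Every member of $\mathcal A$ is hereditarily atomic.*

*If these conditions fail, then every strong symmetric monoidal functor from $\mathbf{Chan}(\mathcal A)$ to a traced category identifies all parallel channels.*

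*Proof.* Conditions (a), (b) and (c) are equivalent by Theorem 2.2. Condition (d) implies (c) by Proposition 5.4.

Suppose that $A\in\mathcal A$ is not hereditarily atomic. Let $F$ be a strong symmetric monoidal functor to a traced category. By Lemma 5.2, there are two cases.

*Case 1: $B(\ell^2)$ is a retract of $A$.* Then so are $\mathbf 2$ and every $B(H)$ with $H$ separable. Adjoin these algebras to $\mathcal A$, close under tensor products, and extend $F$ to $F'$ by Lemma 2.4. By Proposition 3.4, $F'$ identifies the states $\mathrm{Ad}(p)$ and $\mathrm{Ad}(p')$ of Theorem 4.4. Measuring the projection onto $e_+$ shows that it identifies $[1/5]$ with $[0]$.

*Case 2: $L^\infty(C)$ is a retract of $A$.* Then so are $\mathbf 2$ and $L^\infty(C\times S)$. The latter is isomorphic to $L^\infty(C)$, since both come from atomless standard $\sigma$-finite measure spaces. Extend $F$ to $F'$ as before. By Propositions 3.4 and 5.1, $F'$ identifies $[1]$ with $[0]$.

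In both cases Lemma 5.3 shows that $F'$ identifies all parallel channels. By Lemma 2.4, so does $F$. This proves the final assertion. Since $A\ne\mathbb C$ has distinct normal states, $F$ is not faithful. Thus (b) implies (d). ∎

The ambient category need not be compact closed for the collapse to occur. A dual for one infinite-dimensional system is enough.

**Corollary 5.6.** *Let $F:\mathbf{Chan}\to\mathcal D$ be a strong symmetric monoidal functor into any symmetric monoidal category. If $F(B(\ell^2))$ has a dual, then $F$ identifies all parallel channels.*

*Proof.* The dualizable objects of $\mathcal D$ form a compact closed full subcategory. It contains the images of all tensor powers of $B(\ell^2)$. By Theorem 5.5, $F$ identifies all parallel channels between these powers. Every object of $\mathbf{Chan}$ is a retract of $B(\ell^2)$, so the same holds for all parallel channels. ∎

# 6 Conclusions and future work

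We have shown that channels between von Neumann algebras have a compact closed envelope exactly in the hereditarily atomic case. In particular, no extension of the theory of channels on Hilbert spaces gives a harmonic oscillator an exact cup and cap while keeping any two parallel channels distinct. Constructions that require a compact closed ambient category, such as that of [KU], therefore cannot be applied to the full infinite-dimensional theory.

Proposition 3.6 and Theorem 4.4 also show that the contraction identities, which are necessary for an embedding in a traced category, are not sufficient. This is so even when the tensor unit is terminal. Closing loops in a fixed acyclic circuit is sound. What can fail is the independence of order when a channel is factored anew between two closures.

Higher-order structure as such is not excluded. Day convolution embeds any small symmetric monoidal category in a symmetric monoidal closed one, as in the presheaf models of [M]. Our obstruction concerns traces and compact duals.

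Two questions remain. The first is whether the unitaries on separable Hilbert spaces, with the tensor product, have a partial trace. Our isometry is not surjective, and we do not know whether an anomaly can be realized by unitaries alone. The second is to classify the embeddable subtheories that restrict the channels rather than the algebras, for example by imposing energy constraints. Theorem 2.2 reduces both questions to the construction or refutation of a partial trace.
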